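\documentclass[aps,preprint]{revtex4}
\usepackage{latexsym,amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Thermodynamics of rotating (2+1)-dimensional acoustic black hole with back reaction based on the generalized uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the Hawking temperature and the back-reacted metric of a rotating acoustic black hole in the presence of a minimal length $\ell$. The first law in cavities of arbitrary radius fixes both of them in terms of the nonrotating black hole, and the resulting metric follows from a simple action. A remnant exists only below the angular momentum $J_*\simeq5.25\,\ell/\ell_p$. For every cavity of radius at least $10\ell$, we determine the whole phase diagram at fixed angular momentum. It consists of the remnant, a stable small black hole and a stable large black hole, and it has exactly one triple point and one critical point.
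\end{abstract}

\maketitle

Black holes carry an entropy proportional to the horizon area~\cite{bekenstein} and radiate at a temperature set by the surface gravity~\cite{hawking}. Their canonical ensemble is well defined in a finite cavity~\cite{york,wy,bcm}, where a fixed charge produces a transition of the van der Waals type~\cite{cv}. The generalized uncertainty principle (GUP)~\cite{maggiore,kmm} introduces a minimal length, which is expected to stop the evaporation at a remnant~\cite{acs}. Its effect on phase transitions has been examined for Schwarzschild black holes in a cavity~\cite{mkp,fzz} and for charged anti-de Sitter black holes~\cite{ml}. Similar questions arise for the sonic horizon of a moving fluid~\cite{unruh}, whose standard rotating example is the draining bathtub~\cite{visser}. Kim, Son and Yoon~\cite{ksy} found that the nonrotating bathtub in a cavity has two stable states under the GUP, a remnant and a large black hole. They left open the GUP temperature of the rotating geometry and the back reaction on the metric. Since then, perturbative corrections to the temperature of rotating acoustic black holes have been computed on fixed backgrounds~\cite{soj,abglp}, and an acoustic metric has been derived to first order in the GUP parameter~\cite{ablp}. In gravity there are several static GUP metrics~\cite{ong}, but their rotating extensions need not obey the first law~\cite{fhrv,qo}.

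In this work, we answer both questions of Ref.~\cite{ksy} to all orders in the minimal length and in the rotation. The inputs are the same as there, namely the area law and the GUP temperature of the nonrotating black hole. The first law has been used before as a consistency condition on quantum-corrected rotating metrics~\cite{rt,ccioy,qo}. We impose it at every position of the cavity wall, which turns out to determine the entire rotating exterior from the static one. We then give an action for the corrected geometry, find the largest angular momentum that a remnant can carry, and classify the stable states in the cavity. Rotation adds a third stable state, a small black hole, which meets the remnant and the large black hole at a triple point.

Let us begin with the geometry. We set $\hbar$, the speed of sound and the Planck length $\ell_p$ to one; energy, entropy and angular momentum are all proportional to $1/\ell_p$. For a stationary irrotational flow $\vec v=-v(r)\hat r+(B/r)\hat\phi$, the acoustic line element without its conformal prefactor is~\cite{visser}
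\begin{equation}
ds^2=-dt^2+(dr+v\,dt)^2+\Big(r\,d\phi-\frac Br\,dt\Big)^2 .
\end{equation}
With $f\equiv N^2=1-v^2$, the shifts $dt\to dt+v\,dr/f$ and $d\phi\to d\phi+Bv\,dr/(r^2f)$ bring it to the form
\begin{equation}
\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\phi-\Omega\,dt)^2,\qquad \Omega=\frac{B}{r^2}.
\end{equation}
We denote the horizon radius by $a$. The usual bathtub has $f=1-a^2/r^2$, but we leave $f$ free in order to allow for back reaction. The area law and the regularity of the Euclidean section give
\begin{equation}
\label{ST}
S=4\pi a,\qquad \theta\equiv4\pi T_H=\partial_rf|_{r=a}.
\end{equation}
On a wall of radius $R$, the local temperature and angular velocity are~\cite{bcm}
\begin{equation}
\label{local}
T=\frac{T_H}{N(R)},\qquad \omega=\frac{BD}{N(R)},\qquad D\equiv\frac1{a^2}-\frac1{R^2}.
\end{equation}

Consider a family of such black holes labeled by $(a,B)$. We assume that the labels range over an open set which contains the static black holes $(a,0)$ for all $a>2\ell$, and which contains with each $(a,B)$ the segment joining it to $(a,0)$. The function $f(r;a,B)$ is real analytic for $r\ge a$, has a simple zero at $r=a$, and is positive beyond it. At infinity $f\to1$ and $\partial_af,\partial_Bf\to0$. The angular momentum $J(a,B)$ is an unspecified analytic function, independent of $R$. Finally, for every $R$ there is an energy $E$ obeying the first law
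\begin{equation}
\label{first}
dE=T\,dS+\omega\,dJ=\frac{\theta\,da+BD\,dJ}{\sqrt{f(R)}} .
\end{equation}
The right-hand side must then be a closed form in the $(a,B)$ plane. Writing partial derivatives as subscripts, this condition is
\begin{equation}
\label{closed}
2f\,(X+DJ_a)=f_B(\theta+BDJ_a)-f_aBDJ_B,\qquad X\equiv\theta_B+\frac{2BJ_B}{a^3},
\end{equation}
where $f$ is evaluated at $r=R$. For $R=a+\epsilon$ we have $f=\theta\epsilon$, $f_a=-\theta$, $f_B=\theta_B\epsilon$ and $D=2\epsilon/a^3$ to leading order. Thus Eq.~(\ref{closed}) gives $2\theta X=\theta X$ at order $\epsilon$, so that $X=0$. For $R\to\infty$ it gives $X+J_a/a^2=0$. Hence
\begin{equation}
\label{JB}
J=J(B),\qquad \theta_B=-\frac{2B}{a^3}\frac{dJ}{dB}.
\end{equation}

This already has a consequence for $\ell=0$. If $T_H$ is independent of $B$, then $J$ is constant. Therefore \emph{the usual rotating bathtub has no first law in a cavity with the area entropy, for any nonconstant definition of $J(a,B)$.} The same obstruction applies to a corrected temperature that ignores $B$, so the rotation has to react back on the radial flow. From now on we take $J=-r^3\partial_r\Omega=2B$, which is the Brown-York angular momentum in the normalization of Eq.~(\ref{ST})~\cite{bcm,btz}. Any other increasing function $J(B)$ merely replaces $B^2$ by $\int_0^BB\,dJ$ in the temperature, the lapse and the phase diagram below.

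We next introduce the GUP, $\Delta x\,\Delta p\ge1+\ell^2(\Delta p)^2$. Let
\begin{equation}
x(r)=\frac{r+\sqrt{r^2-4\ell^2}}{2},\qquad r=x+\frac{\ell^2}{x},\qquad r\ge2\ell .
\end{equation}
The temperature assigned to the static black hole in Refs.~\cite{acs,ksy} is $T_{\rm GUP}=1/[2\pi x(a)]$. We write it as
\begin{equation}
\label{M0}
4\pi T_{\rm GUP}=M_0'(a),\qquad M_0(r)=\ln\frac{x^2}{\ell^2}+\frac{\ell^2}{x^2}.
\end{equation}
Integrating Eq.~(\ref{JB}) from $B=0$, we obtain the GUP temperature of the rotating black hole,
\begin{equation}
\label{TH}
T_H=\frac{a}{4\pi\ell^2}\left[1-\sqrt{1-\frac{4\ell^2}{a^2}}\right]-\frac{B^2}{2\pi a^3}.
\end{equation}
Equivalently, $\theta=U'(a)$ with
\begin{equation}
\label{U}
U(r)\equiv M_0(r)+\frac{B^2}{r^2}.
\end{equation}

The rest of Eq.~(\ref{closed}) determines the metric. Put $m=M_0(a)+B^2D$. Then $dm=\theta\,da+BD\,dJ$, and Eq.~(\ref{closed}) reduces to $m_af_B-m_Bf_a=0$. Since $m_a>0$, the lapse at the wall depends on $(a,B)$ only through $m$, at least for small $B$. In terms of the static family $f_0(r;a)\equiv f(r;a,0)$, this means
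\begin{equation}
\label{rigid}
f(r;a,B)=f_0(r;s),\qquad M_0(s)=M_0(a)+B^2\left(\frac1{a^2}-\frac1{r^2}\right).
\end{equation}
Now fix $r>a$ and increase $|B|$. Both sides of the first equation are analytic in $B$ as long as $s\le r$, so they remain equal. If $s$ reached $r$, then $f$ would vanish outside the horizon. Hence Eq.~(\ref{rigid}) holds for the whole family, and $s<r$, that is,
\begin{equation}
\label{allowed}
U(r)>U(a)\quad\text{for all } r>a .
\end{equation}
Conversely, let $f_0$ be any static family with the temperature $T_{\rm GUP}$, and define $f$ by Eq.~(\ref{rigid}) where Eq.~(\ref{allowed}) holds. Differentiating $f_0(s;s)=0$ gives $\partial_sf_0=-M_0'$ at $r=s$. Therefore $\partial_rf|_{r=a}=U'(a)$, and Eq.~(\ref{first}) holds with $E=\int dm/\sqrt{f_0}$. We conclude that \emph{every static family has exactly one rotating extension obeying the first law in all cavities, and its temperature (\ref{TH}) does not depend on which static family is chosen.}

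It remains to specify the static flow. In the bathtub, the continuity equation makes the strength of the drain enter $v$ only as an overall factor. We keep this property, so that $v=V(r)/V(a)$ at $B=0$ with a single function $V$. Then $\theta=-2V'(a)/V(a)$, and Eq.~(\ref{M0}) forces $V\propto e^{-M_0/2}$. With Eq.~(\ref{rigid}), the back-reacted metric is given by
\begin{equation}
\label{f}
f=1-e^{U(a)-U(r)}
=1-\frac{x_H^2}{x^2}\exp\left[\frac{\ell^2}{x_H^2}-\frac{\ell^2}{x^2}+\frac{B^2}{a^2}-\frac{B^2}{r^2}\right],
\end{equation}
where $x_H=x(a)$. It reduces to the static bathtub for $\ell=B=0$. The first law integrates to
\begin{equation}
\label{E}
E=-2\eta,\qquad \eta\equiv\artanh N(R),
\end{equation}
up to a function of $R$. For $\ell=B=0$ this is the energy of Ref.~\cite{ksy}. For $\ell>0$ it is finite for every black hole in the cavity.

This geometry also follows from an action. Write a circularly symmetric metric, possibly time dependent, as $\gamma_{\mu\nu}dy^\mu dy^\nu+r^2(d\phi+\mathcal A_\mu dy^\mu)^2$. With $\mathcal F=d\mathcal A$, $\chi=(\nabla r)^2<1$, and $\mathcal R$ the curvature of $\gamma$, we take
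\begin{equation}
\label{action}
I=\int d^2y\sqrt{-\gamma}\left[r\mathcal R-\frac{r^3}{4}\mathcal F^2+\frac{2}{x(r)}-\ln(1-\chi)\,\Box r\right].
\end{equation}
The first two terms are the reduced three-dimensional Einstein action~\cite{ao}, and the last is of the two-dimensional Horndeski type used in Ref.~\cite{kmt}. For other dilaton descriptions of acoustic black holes, see Ref.~\cite{dilaton}. The Maxwell equation gives $\mathcal F^2=-2J^2/r^6$ with constant $J=2B$. To vary the last term we use the two-dimensional identity
\begin{equation}
r_\mu r_\nu\Box r-2r^\rho r_{\rho(\mu}r_{\nu)}+\gamma_{\mu\nu}r^\rho r^\sigma r_{\rho\sigma}
=\chi\,(\gamma_{\mu\nu}\Box r-r_{\mu\nu}),
\end{equation}
where indices on $r$ denote covariant derivatives. The metric equation becomes $(\gamma_{\mu\nu}\Box r-r_{\mu\nu})/(1-\chi)=\frac12U'\gamma_{\mu\nu}$, or
\begin{equation}
r_{\mu\nu}=\tfrac12(1-\chi)\,U'(r)\,\gamma_{\mu\nu}.
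\end{equation}
It follows that $\epsilon^{\mu\nu}r_\nu$ is a Killing vector of norm $-\chi$ and that $M=U+\ln(1-\chi)$ is constant. Where $\nabla r\ne0$, the equation for $r$ follows from the Bianchi identity. Thus a Birkhoff theorem holds: every solution with $\nabla r\neq0$ is locally Eq.~(\ref{metric}) with $f=1-e^{M-U}$, and those with a horizon are Eq.~(\ref{f}) with $M=U(a)$.

The action reproduces the thermodynamics by the method of Ref.~\cite{wy}. Take $\gamma=-n^2f\,dt^2+dr^2/f$, let $\beta_0$ be the period of Euclidean time, and pass to fixed $J$ by a Legendre transformation. The Euclidean action is
\begin{equation}
\label{IE}
I_E=-\beta_0\int_a^Rdr\,n\,\partial_r\big[U+\ln(1-f)\big]+\beta E-4\pi a ,
\end{equation}
where $\beta=\beta_0nN|_R$. The last two terms are required by the variational principle at fixed $\beta$. Indeed, varying the integral leaves $-\beta_0n\,\delta\ln(1-f)=-\beta\,\delta E$ at the wall and $\beta_0n\,\partial_rf\,\delta a=4\pi\,\delta a$ at a regular horizon. When the constraint imposed by $n$ holds, the integral vanishes and $I_E=\beta E-S$, with exactly the energy (\ref{E}) and the entropy (\ref{ST}).

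We can now ask whether the remnant $a=2\ell$ survives the rotation. We measure lengths in units of $\ell$ and define $b=B^2/\ell^2$ and $p=\ell^2/x^2$. Then $p$ decreases from $1$ to $0$ as $r$ increases from $2$, and
\begin{equation}
\label{k}
r^2=\frac{(1+p)^2}{p},\qquad U=p-\ln p+\frac{bp}{(1+p)^2},\qquad
k\equiv\frac{U'}{2}=\sqrt p\left[1-\frac{bp}{(1+p)^3}\right].
\end{equation}
The function $(1+p)^3/p$ falls to $27/4$ at $p=1/2$ and then rises to $8$ at $p=1$. For $b\le27/4$, $U$ is strictly increasing and all $a\ge2$ satisfy Eq.~(\ref{allowed}). For $b>27/4$, $U$ has a local minimum at an extremal radius $r_e$ with $p<1/2$ and increases beyond it. This radius grows with $b$. If also $b<8$, $U$ first rises to a local maximum at a radius $r_1<r_e$ with $p>1/2$.

Solving Eq.~(\ref{allowed}) at $a=2$ for $b$, we find that \emph{the remnant exists if and only if}
\begin{equation}
\label{bstar}
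b<b_*\equiv\min_{0<p<1}\frac{4(1+p)^2(p-1-\ln p)}{(1-p)^2}\simeq6.887 .
\end{equation}
The expression tends to $\infty$ and $8$ at the two ends and is below $7$ at $p=2/5$, so the minimum is attained and $b_*<7$. The monotonicity of $U$ at $b=27/4$ gives $b_*>27/4$. In terms of the angular momentum, the threshold is
\begin{equation}
J_*=2\sqrt{b_*}\,\frac{\ell}{\ell_p}\simeq5.25\,\frac{\ell}{\ell_p}.
\end{equation}
Since Eq.~(\ref{allowed}) holds for any static family, none of them has a remnant with $|J|>J_*$. Note that the remnant does not disappear by cooling down, because its temperature $(1-b/8)/(2\pi\ell)$ is still positive at $b_*$. Instead, an extremal horizon forms around it at $r_e\simeq2.23\,\ell$. For $27/4<b<b_*$ the allowed radii consist of $[r_e,\infty)$ and an interval starting at $2$ and contained in $[2,r_1)$. For $b\ge b_*$ they are just $[r_e,\infty)$.

To study the stability, we fix $J$ and place the black hole in a cavity with $R\ge10$, which includes the example of Ref.~\cite{ksy}. A black hole fits in the cavity for $b<b_R\equiv R^3/x(R)$. Below, $N$ stands for $N(R)$ and $Y=1-N^2=e^{U(a)-U(R)}$. The functions $U$, $k$ and $p$ are evaluated at $a$, and a prime denotes $\partial/\partial a$. The local temperature $\tau\equiv2\pi T$ and the heat capacity are
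\begin{equation}
\label{C}
\tau(a)=\frac kN,\qquad \tau'=\frac{G}{N^3},\qquad
C_{R,J}=\frac{4\pi kN^2}{G},\qquad G\equiv k'N^2+k^2Y .
\end{equation}
With $z=b/a^2$, we have
\begin{equation}
\label{kz}
ak=1+p-z,\qquad a^2k'=3z-\frac{(1+p)^2}{1-p}.
\end{equation}
We call a maximal interval of allowed radii on which $\tau$ increases a stable branch. Note that $G\to-\infty$ as $a\to2$, while $G>0$ at $a=R$ and at $a=r_e$.

First, we show that there are at most two stable branches. Let $P=k^2-k'$, so that $G=k^2-PN^2$. Using $(N^2)'=-2kY$, one finds
\begin{equation}
\label{Gprime}
(e^{-U}G)'=-e^{-U}N^2P',\qquad
P=p+\frac{p}{1-p}-\frac{bp^2(5+2p)}{(1+p)^4}+\frac{b^2p^3}{(1+p)^6}.
\end{equation}
Hence $(e^{-U}G)'$ has the sign of
\begin{equation}
\label{Psi}
\Psi\equiv\frac{(1+p)^5}{p}\frac{dP}{dp}=g(p)-2b(5-2p-p^2)+\frac{3b^2p(1-p)}{(1+p)^2},
\end{equation}
where
\begin{equation}
g(p)=\frac{(1+p)^5}{p}\left[1+\frac1{(1-p)^2}\right]=\frac2p+12+33p+59p^2+\cdots
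\end{equation}
has only positive coefficients. Wherever $k\ge0$ we have $b\le(1+p)^3/p$, and therefore
\begin{align}
p^2\frac{d^2\Psi}{dp^2}&=p^2\left[\frac{d^2g}{dp^2}+4b-\frac{18b^2(1-p)}{(1+p)^4}\right]\nonumber\\
&\ge\frac4p+118p^2-18(1-p)(1+p)^2\ \ge\ 3\cdot472^{1/3}-\frac{64}{3}\ >\ 0 .
\end{align}
Here we used the inequality of arithmetic and geometric means and $(1-p)(1+p)^2\le32/27$. Thus $\Psi$ is strictly convex in $p$ on any interval where $k\ge0$. On such an interval $e^{-U}G$ increases, decreases and increases again, with some of these stages possibly absent. This leaves at most two stable branches in $[2,R)$ for $b\le27/4$, and at most two in $[r_e,R)$ for $b>27/4$.

For $27/4<b\le b_*$ we must also examine $[2,r_1]$. On all of $[2,r_e]$ we have $U\le U(r_1)=1+2p(r_1)-\ln p(r_1)<3<U(R)$, so that $N^2>0$. On $[2,r_1]$ we have $p>1/2$, where $g$ is increasing, so $\Psi>g(1/2)-105/2>0$. Hence $e^{-U}G$ increases up to $r_1$, where $G=k'N^2\le0$. This interval contains no stable branch.

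Second, rotation always enlarges the stable region. Suppose that $a^2\ge2R^2/3$, so that $a>8$ and $p<1/60$. If $k'\ge0$, then $G>0$. If $k'<0$, we write
\begin{equation}
\label{Gform}
G=Y\left[k^2-|k'|\,(Y^{-1}-1)\right].
\end{equation}
Equation~(\ref{kz}) gives $a^2[k^2+(1-p)k']=z(z+1-5p)\ge0$, so that $k^2/|k'|\ge1-p$. It also gives $Y^{-1}\le(R/a)^{2(1+p)}<1.52$. Thus $G>0$ again, and all zeros of $G$ lie in $a^2<2R^2/3$, where $3a^2D>1$. At fixed $a$ we have $\partial_bk=-a^{-3}$, $\partial_bk'=3a^{-4}$ and $\partial_bY=YD$. At a zero of $G$, where $P=k^2/N^2$, this yields
\begin{equation}
\label{Gb}
N^2\,\partial_bG=\frac{3N^4}{a^4}-\frac{2YN^2k}{a^3}+YDk^2>0 ,
\end{equation}
since this quadratic form in $(N^2,k)$ is positive definite for $Y<3a^2D$. So $G$ can change sign only from negative to positive as $b$ increases.

Third, there is a fixed radius that separates the two branches for $b\le7$. Take $\bar a=37/6$, for which $x=6$. For $b=7$ we have $\bar ak\simeq0.8437$ and $\bar a^2k'\simeq-0.5343$, so that $k^2/|k'|<1.34$. Also $U(\bar a)\simeq3.7954$ and $U(R)\ge U(10)\simeq4.6651$, so that $Y^{-1}-1>1.38$. Equations~(\ref{Gform}) and (\ref{Gb}) then give
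\begin{equation}
\label{sep}
G(\bar a)<0\qquad\text{for } b\le7,\quad R\ge10 .
\end{equation}
For $a\ge\bar a$ and $b\le7$ we have $\Psi>2/p+12-10b>0$. Hence there is exactly one stable branch above $\bar a$, the large black hole, and at most one below it, the small black hole. At $b=0$, $\Psi=g$ is positive everywhere and the small black hole is absent.

These facts determine the critical point. Let $b_c$ be the supremum of the values of $b$ for which $G<0$ somewhere in $(r_e,R)$. Equation~(\ref{sep}) gives $b_c>7$, and $b_c<b_R$ because $G>0$ throughout once $r_e^2\ge2R^2/3$. By Eq.~(\ref{Gb}), for $27/4<b<b_c$ there are two stable branches, a small one starting at $r_e$ and a large one ending at $R$, with an unstable interval between them. For $b>b_c$, $G$ is positive everywhere. At $b=b_c$, $G$ is nonnegative and has a zero, which is the unique interior local minimum of $e^{-U}G$. There $\Psi$ changes sign, with nonzero slope by convexity. Consequently
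\begin{equation}
\tau'=\tau''=0,\qquad \tau'''>0,\qquad \partial_b\tau'>0 ,
\end{equation}
which is a critical point of the van der Waals type. It is located by $\Psi=G=0$. In the limit $\ell=0$ of these two equations, one has $z=(5-\sqrt{19})/3$, and $y=B_c^2/R^2$ solves $e^y/y=e^z(2-5z+z^2)/[z(1-3z)]$. This gives $B_c\simeq0.26R$.

The global stability is decided by the off-shell free energy $F=I_E/\beta$ at an arbitrary wall temperature $T>0$,
\begin{equation}
\label{F}
F(a)=E-TS,\qquad F'=2\,[\tau(a)-2\pi T].
\end{equation}
Each stable branch contains at most one local minimum of $F$, and there are no other interior minima. Neither $r_e$ nor $R$ is a minimum, since $\tau$ is zero and infinite there, respectively. For $b<b_*$, the remnant is a local minimum precisely when
\begin{equation}
\label{T0}
T<T_0=\frac{1-b/8}{2\pi\sqrt{1-e^{1+b/4-U(R)}}}.
\end{equation}
In this range of $b$ we may minimize $F$ over all of $[2,R]$, because a radius violating Eq.~(\ref{allowed}) has a higher free energy than some larger radius. The radius of the global minimum never decreases with $T$, as one sees by adding the inequalities that define the minima at two temperatures. It tends to $R$ as $T\to\infty$.

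For $b_*\le b<b_c$, the global minimum starts at $r_e$ as $T\to0$. It therefore jumps exactly once, from the small to the large branch. For $b\ge b_c$ it moves continuously. For $b<b_*$, we use $\eta'=-\tau$ to write
\begin{equation}
\label{sigma}
F(a)-F(2)=2(a-2)\,[\sigma(a)-2\pi T],\qquad \sigma(a)=\frac{\eta(2)-\eta(a)}{a-2},
\end{equation}
with $\sigma(2)=\tau(2)$. The remnant is the global minimum exactly for $T\le T_1$, where $2\pi T_1=\min\sigma$. Here $T_1>0$ by Eq.~(\ref{allowed}), and $T_1<T_0$ because $\tau$ decreases near $a=2$. The minimizers of $\sigma$ are also minimizers of $F$ at $T_1$, so each stable branch contains at most one of them, and there are no others.

Let $\sigma_S$ and $\sigma_L$ be the minima of $\sigma$ over $[2,\bar a]$ and $[\bar a,R]$. Both are continuous in $b$. The remnant turns into the small black hole if $\sigma_S<\sigma_L$, and into the large one if $\sigma_L<\sigma_S$. At $b=0$ there is no small branch, so $\sigma_L<\sigma_S$. At $b=b_*$ we have $\sigma_S=0<\sigma_L$, since $\sigma$ vanishes only at $r_e<\bar a$. Hence $\sigma_S=\sigma_L$ for some $b_t\in(0,b_*)$, where all three states coexist.

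We now show that this triple point is unique. Since $\partial_b\eta=-w/2$ with $w\equiv D/N$, we have
\begin{equation}
\label{h}
\partial_b\sigma=-\frac{h(a)}{2},\qquad h(a)=\frac{w(2)-w(a)}{a-2}.
\end{equation}
For $r\ge\bar a$ and $b\le7$, Eq.~(\ref{kz}) gives $r\,dU/dr>1$. For $a\ge\bar a$ it follows that $Y\le q\equiv a/R$, and
\begin{equation}
\label{w}
w(a)\le\frac{\sqrt{(1+q)^2(1-q)}}{a^2}<0.03<\frac{w(2)}{8},
\end{equation}
because $w(2)>1/4-1/R^2\ge0.24$. Next, introduce the straight line $\lambda(a)=\eta(2)-2\pi T_1(a-2)$. By the definition of $T_1$ we have $\lambda\ge\eta$, with equality at $a=2$ and at the minimizers of $\sigma$. So $\tilde w\equiv D\coth\lambda$ satisfies $\tilde w\le w$, with equality at the same points below $R$. With $\nu=2\pi T_1/\sinh\lambda$,
\begin{equation}
\frac{\tilde w''}{2\coth\lambda}=\frac{3}{a^4}-\frac{2\nu\sech\lambda}{a^3}+D\nu^2 ,
\end{equation}
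which is positive whenever $3a^2D\ge1$. Thus $\tilde w$ is strictly convex for $a^2\le2R^2/3$, and $\tilde h(a)=[w(2)-\tilde w(a)]/(a-2)$ is strictly decreasing there.

If $a_S<\bar a$ is a minimizer of $\sigma$, Eq.~(\ref{w}) now gives
\begin{equation}
h(a_S)=\tilde h(a_S)>\tilde h(\bar a)>\frac{w(2)}{5}.
\end{equation}
If $a_L>\bar a$ is a minimizer, Eq.~(\ref{w}) gives $h(a_L)>0$. Suppose that both are minimizers. If $a_L^2\le2R^2/3$, then $h(a_L)=\tilde h(a_L)<h(a_S)$. Otherwise $a_L>8$, and $h(a_L)<w(2)/6<h(a_S)$. Now the one-sided $b$-derivatives of a minimum over a fixed compact interval are the extreme values of $\partial_b\sigma$ on the set of minimizers, provided that $\sigma$ and $\partial_b\sigma$ are continuous~\cite{danskin}, as they are here. It follows that $T_1$ is strictly decreasing in $b$, and that at every triple point
\begin{equation}
\frac{d}{db}(\sigma_S-\sigma_L)=-\frac{h(a_S)-h(a_L)}{2}<0 .
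\end{equation}
Hence $\sigma_S-\sigma_L$ has exactly one zero.

For $b<b_t$, the remnant jumps at $T_1$ to the large branch, which remains the global minimum at all higher temperatures. For $b_t<b<b_*$, it jumps to the small branch, and exactly one more jump is needed to reach the large one. Every jump changes the entropy discontinuously and is a first-order transition. Thus \emph{for every $R\ge10\ell$ there are thresholds $0<b_t<b_*<b_c<b_R$ such that the phase diagram is the one in Table~\ref{tab}.}

\begin{table}[t]
\caption{Global minimum of the free energy at fixed angular momentum for $R\ge10\ell$, where $b=(J\ell_p/2\ell)^2$. Each arrow is a first-order transition. The value $b_*\simeq6.887$ is independent of $R$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Rotation & Phases as $T$ increases from zero\\
\hline
$0\le b<b_t$ & remnant $\to$ large\\
$b=b_t$ & remnant $\to$ large, with a triple point at $T_1$\\
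$b_t<b<b_*$ & remnant $\to$ small $\to$ large\\
$b_*\le b<b_c$ & small $\to$ large\\
$b_c\le b<b_R$ & a single phase, with a critical point at $b=b_c$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In summary, the first law in a cavity forces the rotation of an acoustic black hole to react back on its geometry, and it fixes this back reaction uniquely. The GUP temperature of the rotating black hole is Eq.~(\ref{TH}), which is the inverse Euclidean period of the solution (\ref{f}) of the action (\ref{action}). The remnant exists for $|J|<J_*$. It is the equilibrium state below $T_1$ and is metastable between $T_1$ and $T_0$, and $T_1$ decreases to zero as $|J|\to J_*$. The picture of Ref.~\cite{ksy}, with a remnant and a large black hole, is the $B=0$ edge of the phase diagram. Beyond the triple point a small black hole takes over at intermediate temperatures, and beyond the critical point it can no longer be distinguished from the large one.

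Finally, we comment on the scope of these results. The static GUP temperature is an input, and the action (\ref{action}) is an effective description of circularly symmetric configurations. Equations~(\ref{TH}) and (\ref{allowed}) hold for any static family, whereas the phase diagram refers to the metric (\ref{f}). This metric describes a fluid of constant sound speed and density proportional to $e^{U/2}/r$, but an external potential adjusted to $B$ is needed to maintain the flow. We have not derived the back reaction from the Euler equation in a fixed potential. The infinite slope of $T_{\rm GUP}$ makes the metric only once differentiable at $r=2\ell$, where the remnant has its horizon. As in Ref.~\cite{ksy}, we have kept only configurations with a horizon and neglected the free energy of the phonon gas. It would be interesting to include the latter, together with perturbations that break the circular symmetry.

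\end{document}
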